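\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\floatname{algorithm}{Mechanism}
\newcommand{\acc}{\mathbf{A}}
\newcommand{\rej}{\mathbf{R}}

\title{Wisdom of the Crowd Voting Revisited:\\ A Short Proof of Group Truthfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schoenebeck and Tao designed a mechanism for choosing between two alternatives when the voters' preferences depend on a hidden state. Their main theorem says that truth-telling is an $\varepsilon$-strong Bayes Nash equilibrium, with $\varepsilon$ exponentially small in the number of voters.

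We give a short, self-contained proof of this theorem, with a smaller $\varepsilon$. The proof follows a single number: the amount by which a deviation changes the overall probability of acceptance. One inequality, valid for voters of every type, shows both that this number is small and that nobody can gain much when it is small. The same argument gives a finite-population bound for any number of states.
\end{abstract}

\section{Introduction}
A voter may know what she wants without knowing which alternative will deliver it. Consider a town voting on a new tram line. Some residents support it in any event, and some oppose it in any event. The others want it only if it will be heavily used, and each has a little evidence about whether it will be. A good voting rule should pool this evidence. It should also leave no group of residents with much to gain by lying together.

\subsection{Informal Setting}
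There are two alternatives and two possible states of the world. Each voter privately sees a noisy signal of the state. \emph{Predetermined} voters favor the same alternative in both states, while \emph{contingent} voters want the decision to match the state. The aim is to select the \emph{majority wish}, meaning the winner of a majority vote held with the state revealed. Counting signals is not enough, since one signal may be the more common one in both states.

\subsection{Imperfectly Informed Voters}
\paragraph{Social Choice}
Condorcet's jury theorem~\cite{Con} shows that a large majority vote is accurate when voters follow independent signals that are usually right. Austen-Smith and Banks~\cite{AB} observed that following one's signal need not be an equilibrium. Feddersen and Pesendorfer~\cite{FP} proved that large elections can aggregate information in equilibrium nonetheless. These equilibria guard only against individual deviations.

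\paragraph{Information Aggregation}
Prelec, Seung and McCoy~\cite{PSM} correct for biased signals by choosing the answer that is more popular than the respondents predict. Schoenebeck and Tao~\cite{ST} combined this rule with a median of the predictions to obtain the \emph{Wisdom-of-the-Crowd-Voting mechanism}. They proved that it finds the majority wish with high probability and that truth-telling approximately withstands every coalition.

Their proof of the latter works by excluding members from a deviating coalition. It first separates deviations with small and large error rates. In the first case it bounds the gain of each type of voter. In the second it excludes contingent voters, then coalitions with predetermined voters of both kinds, and finally coalitions with only one kind.

\subsection{Our Results}
We prove the main theorem of Schoenebeck and Tao~\cite[Theorem~3.3]{ST} without this case analysis. The mechanism and the equilibrium concept are theirs, the number of voters is any odd number, and our bound is smaller than theirs. We also prove the accuracy theorem on which it rests. The only outside result we use is Hoeffding's inequality.

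Let $\eta$ bound the error probability of the mechanism, let $B$ bound the utilities, and let $z$ be the change in the overall probability of acceptance caused by a deviation. We show that for \emph{every} voter and \emph{either} state,
\[
\text{her gain}\ \le\ (\text{her net value for acceptance in that state})\cdot z+2B\eta .
\]
To raise the probability of acceptance by more than $\eta$, a coalition needs one member who opposes acceptance in the low state. Her gain is nonnegative, so $z\le 2B\eta$. Symmetrically, $z\ge-2B\eta$. The same inequality now bounds everyone's gain by $2B(B+1)\eta$.

The proof also applies to the alternative mechanism of~\cite{ST} (Section~\ref{sec:alt}) and to their mechanism for many states, whose equilibrium property they proved in the limit of infinitely many voters (Appendix~\ref{app:nonbinary}). Appendix~\ref{app:compare} compares the two proofs step by step and lists the ideas we retain.

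\subsection{Additional Related Work}
The closest later work is that of Han, Schoenebeck, Tao and Xia~\cite{HSTX23}. For majority voting in which predetermined voters support their favorites, they show that asymptotic accuracy is equivalent to being an $o(1)$-strong equilibrium. As we recall it, their proof that accuracy implies equilibrium adapts the case analysis of~\cite{ST} and also arrives at the factor $2B(B+1)$, so we claim no novelty for that factor. The same authors study two-round voting~\cite{HSTX25a} and coalitions of bounded size~\cite{HSTX25b}. Deng, Tao and Wang~\cite{DTW} study voters whose preferences respond to the state in opposite directions, and show that aggregation can then be impossible.

We obtain our inequality by subtracting a multiple of $z$ from the gain so that the remainder can be bounded term by term. This device is borrowed from the usual proof of the Neyman--Pearson lemma~\cite{NP}.

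\section{Model and Preliminaries}
We use the model of~\cite{ST}. An odd number $T$ of agents choose between $\acc$ (accept) and $\rej$ (reject). The hidden \emph{world} is $L$ or $H$, with prior probabilities $P_L,P_H>0$. In world $n$, the agents receive independent signals from $\{\ell,h\}$, each equal to $m$ with probability $P_{mn}$. We assume $P_{hL}<P_{hH}$.

Agent $t$ has utilities $v_t(n,\acc),v_t(n,\rej)\in\{0,1,\dots,B\}$ and is never indifferent between the alternatives once the world is known. Acceptance is worth more to her in $H$ than in $L$, and rejection is worth less. Her \emph{net value for acceptance}, $d_t(n)=v_t(n,\acc)-v_t(n,\rej)$, therefore satisfies
\begin{equation}\label{eq:d}
1\le |d_t(n)|\le B\qquad\text{and}\qquad d_t(L)\le d_t(H).
\end{equation}
We need nothing else about the utilities. The \emph{friendly}, \emph{unfriendly} and \emph{contingent} agents are, respectively,
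\[
F=\{t:d_t(L)>0\},\qquad U=\{t:d_t(H)<0\},\qquad C=\{t:d_t(L)<0<d_t(H)\}.
\]
Their shares $\alpha_F,\alpha_U,\alpha_C$ of the population are common knowledge, as are the prior and the signal distributions. The majority wish is always $\acc$ if $\alpha_F>1/2$, and always $\rej$ if $\alpha_U>1/2$. In the remaining case $\alpha_F,\alpha_U<1/2$, it is $\rej$ in world $L$ and $\acc$ in world $H$.

\subsection{Strategies and \texorpdfstring{$\varepsilon$}{epsilon}-strong Bayes Nash Equilibrium}
A strategy turns an agent's signal into a possibly random report. For a strategy profile $\Sigma$, let $\lambda_n(\Sigma)$ be the probability that $\acc$ wins in world $n$. The \emph{ex-ante} utility of agent $t$ is
\begin{equation}\label{eq:u}
u_t(\Sigma)=\sum_{n}P_n\bigl(v_t(n,\rej)+\lambda_n(\Sigma)\,d_t(n)\bigr).
\end{equation}

\begin{definition}
A \emph{deviation} from $\Sigma$ consists of a set $D$ of agents and a profile $\Sigma'$ that agrees with $\Sigma$ outside $D$. It is \emph{voluntary} if $u_t(\Sigma')\ge u_t(\Sigma)$ for all $t\in D$. We call $\Sigma$ an \emph{$\varepsilon$-strong Bayes Nash equilibrium} if every voluntary deviation satisfies $u_t(\Sigma')\le u_t(\Sigma)+\varepsilon$ for all $t\in D$.
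\end{definition}

\subsection{Posterior Beliefs and Concentration}
By Bayes' rule, an agent with signal $m$ assigns probability $\pi_m$ to world $H$, and probability $T_{hm}$ to another agent having signal $h$, where
\begin{equation}\label{eq:post}
\pi_m=\frac{P_HP_{mH}}{P_LP_{mL}+P_HP_{mH}},\qquad T_{hm}=P_{hL}+\pi_m(P_{hH}-P_{hL}).
\end{equation}

We use Hoeffding's inequality~\cite{Hoe} in the following form. If $X$ is the average of $r$ independent $\{0,1\}$-valued variables of mean $p$, and $\gamma\ge0$, then $\Pr(X\ge p+\gamma)$ and $\Pr(X\le p-\gamma)$ are each at most $\exp(-2\gamma^2r)$.

\section{The Wisdom-of-the-Crowd-Voting Mechanism}
\subsection{The Surprisingly Popular Margin}
The observation behind the method of~\cite{PSM} is that every agent's forecast lies between the two possible signal frequencies.

\begin{proposition}\label{prop:chain}
$P_{hL}\le T_{h\ell}\le T_{hh}\le P_{hH}$.
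\end{proposition}
\begin{proof}
Since $P_{hH}>P_{hL}$ and $P_{\ell H}<P_{\ell L}$, we have $0\le\pi_\ell\le P_H\le\pi_h\le1$. Substitute this in~\eqref{eq:post}.
\end{proof}

Define
\[
\gamma=\min\{T_{h\ell}-P_{hL},\ P_{hH}-T_{hh}\},\qquad \eta=\exp(-2\gamma^2\alpha_CT).
\]
The margin $\gamma$ is positive when all four $P_{mn}$ are positive. The bounds of~\cite{ST} use a constant $c$, one third of the smallest of the three gaps in Proposition~\ref{prop:chain}.\footnote{The fifth entry of the minimum in \cite[Eq.~(7)]{ST} is printed as $T_{hh}-T_{\ell h}$, where $T_{\ell h}=1-T_{hh}$. This can be negative, and we read it as a misprint for $T_{hh}-T_{h\ell}$. The first three entries equal our three gaps, so the printed constant also satisfies $3c\le\gamma$, and our comparison holds for it whenever it is nonnegative.} Thus $0\le3c\le\gamma$.

\subsection{Schoenebeck and Tao's Mechanism}
\begin{algorithm}[H]
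\caption{Wisdom-of-the-Crowd Voting~\cite{ST}}\label{mech}
\begin{algorithmic}[1]
\STATE Every agent declares a type: $F$, $U$ or $C$.
\STATE An agent who declares $C$ submits a signal and a prediction in $[0,1]$. The pair $(h,0)$ is recorded for an agent who declares $F$, and the pair $(\ell,1)$ for an agent who declares $U$.
\STATE If a majority declares $F$, output $\acc$. If a majority declares $U$, output $\rej$.
\STATE Otherwise, let $\phi$ be the fraction of the $T$ recorded signals that equal $h$, and let $\bar\delta$ be the median of the $T$ recorded predictions. Output $\acc$ if $\phi>\bar\delta$, and $\rej$ if $\phi\le\bar\delta$.
\end{algorithmic}
\end{algorithm}

As in~\cite{ST}, a \emph{truthful} agent declares her own type and, if she is contingent and has signal $m$, submits $m$ with the prediction $\alpha_F+\alpha_CT_{hm}$. We write $\Sigma^*$ for the truthful profile. By Proposition~\ref{prop:chain} and the definition of $\gamma$, the prediction of a truthful contingent agent lies in $[q_-,q_+]\subseteq[0,1]$, where
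\begin{equation}\label{eq:q}
q_-=\alpha_F+\alpha_C(P_{hL}+\gamma),\qquad q_+=\alpha_F+\alpha_C(P_{hH}-\gamma).
\end{equation}

\subsection{Main Theoretical Results}
The first theorem concerns accuracy, and the second concerns incentives.

\begin{theorem}\label{thm:acc}
Under $\Sigma^*$, in each world, Mechanism~\ref{mech} outputs the majority wish with probability at least $1-\eta$.
\end{theorem}

\begin{theorem}\label{thm:main}
Under Mechanism~\ref{mech}, $\Sigma^*$ is a $2B(B+1)\eta$-strong Bayes Nash equilibrium.
\end{theorem}

Since $\eta\le\exp(-18c^2\alpha_CT)$, these imply Theorems~3.2 and~3.3 of~\cite{ST}, where the failure probability is $2\exp(-2c^2\alpha_CT)$ and $\varepsilon=(2B^2+4B)\exp(-2c^2\alpha_CT)$.

\subsection{Proof of Theorem~\ref{thm:acc}}
Accuracy in a given world requires truthfulness only from the agents who form the majority in that world. This is the median argument of~\cite{ST}, stated so that it serves both theorems.

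\begin{lemma}\label{lem:maj}
Suppose $\alpha_F,\alpha_U<1/2$, and let $\Sigma$ be any profile.
\begin{description}
\item[(i)] If all agents outside $F$ are truthful in $\Sigma$, then $\lambda_L(\Sigma)\le\eta$.
\item[(ii)] If all agents outside $U$ are truthful in $\Sigma$, then $\lambda_H(\Sigma)\ge1-\eta$.
\end{description}
\end{lemma}
\begin{proof}
Let $X$ be the fraction of the $\alpha_CT>0$ contingent agents who receive $h$.

(i) The agents outside $F$ are a majority. None declares $F$, and each has a recorded prediction of at least $q_-$. So Step~3 cannot output $\acc$, and $\bar\delta\ge q_-$. Also, $\phi\le\alpha_F+\alpha_CX$. Hence $\acc$ wins only if $X>P_{hL}+\gamma$. By Hoeffding's inequality, this has probability at most $\eta$ in world $L$.

(ii) In the same way, Step~3 cannot output $\rej$, and we have $\bar\delta\le q_+$ and $\phi\ge\alpha_F+\alpha_CX$. Hence $\rej$ wins only if $X\le P_{hH}-\gamma$, which has probability at most $\eta$ in world $H$.
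\end{proof}

If $F$ or $U$ is a majority, Step~3 outputs the majority wish with certainty under $\Sigma^*$. Otherwise, Theorem~\ref{thm:acc} is the case $\Sigma=\Sigma^*$ of the lemma.

\subsection{Proof of Theorem~\ref{thm:main}}
Fix a voluntary deviation $(D,\Sigma')$ from $\Sigma^*$, and put
\[
g_t=u_t(\Sigma')-u_t(\Sigma^*),\qquad x_n=P_n\bigl(\lambda_n(\Sigma')-\lambda_n(\Sigma^*)\bigr),\qquad z=x_L+x_H .
\]
Here $g_t$ is the gain of agent $t$, and $z$ is the change in the overall probability that $\acc$ wins.

\subsubsection{The Gain Lemma}
When $\alpha_F,\alpha_U<1/2$, Theorem~\ref{thm:acc} says that there is little room to improve on $\Sigma^*$ in either world:
\begin{equation}\label{eq:room}
x_H\le P_H\eta\qquad\text{and}\qquad -x_L\le P_L\eta .
\end{equation}

\begin{lemma}\label{lem:gain}
Suppose $\alpha_F,\alpha_U<1/2$. For every agent $t$ and each $k\in\{L,H\}$,
\[
g_t\le d_t(k)\,z+2B\eta .
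\]
\end{lemma}
\begin{proof}
Let $w=d_t(H)-d_t(L)$, so that $0\le w\le2B$ by~\eqref{eq:d}. By~\eqref{eq:u},
\begin{equation}\label{eq:identity}
g_t\;=\;d_t(L)\,x_L+d_t(H)\,x_H\;=\;d_t(L)\,z+w\,x_H\;=\;d_t(H)\,z-w\,x_L .
\end{equation}
Now apply~\eqref{eq:room} to the last two expressions.
\end{proof}

\subsubsection{Completing the Proof}
\paragraph{Case 1: $F$ or $U$ is a majority.}
Say $\alpha_F>1/2$, the other case being symmetric. Then $\acc$ wins with certainty under $\Sigma^*$. It also does so under $\Sigma'$: either $D$ misses $F$ and Step~3 still outputs $\acc$, or $D$ contains a friendly agent, who would lose from any positive probability of $\rej$. So all gains are zero.

\paragraph{Case 2: $\alpha_F,\alpha_U<1/2$.}
We show that $|z|\le2B\eta$.

If $D\subseteq F$, Lemma~\ref{lem:maj}(i) gives $x_L\le P_L\eta$, so $z\le\eta$ by~\eqref{eq:room}. If not, some $s\in D$ has $d_s(L)\le-1$, and Lemma~\ref{lem:gain} gives $0\le g_s\le d_s(L)z+2B\eta$. Either way, $z\le2B\eta$.

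Symmetrically, if $D\subseteq U$, Lemma~\ref{lem:maj}(ii) gives $x_H\ge-P_H\eta$, so $z\ge-\eta$ by~\eqref{eq:room}. If not, some $s\in D$ has $d_s(H)\ge1$, and $0\le g_s\le d_s(H)z+2B\eta$. Either way, $z\ge-2B\eta$.

Applying Lemma~\ref{lem:gain} once more, every agent $t$ has
\[
g_t\le B|z|+2B\eta\le2B(B+1)\eta .
\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{The Alternative Mechanism}\label{sec:alt}
In Mechanism~2 of~\cite{ST}, agents who declare $F$ or $U$ also submit predictions, which are recorded in place of $0$ and $1$. A truthful agent of any type with signal $m$ predicts $\alpha_F+\alpha_CT_{hm}\in[q_-,q_+]$. The proof of Lemma~\ref{lem:maj} therefore applies word for word, and both theorems hold with the same bounds.

\section{Remarks, Limitations and Future Work}
The proof of Lemma~\ref{lem:maj} places no restriction on how the untruthful agents choose their reports, and the rest of the argument uses only the numbers $\lambda_n(\Sigma')$. Theorem~\ref{thm:main} thus remains true if the coalition can share signals, correlate its randomness, or even observe the world. It also remains true for real-valued utilities satisfying~\eqref{eq:d}.

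One cannot take $\varepsilon=0$ in general. With a single contingent agent and all $P_{mn}$ positive, the truthful outcome follows her signal. If the prior is so lopsided that she strictly prefers $\acc$ even after seeing $\ell$, she gains by declaring $F$.

Like the original theorem, ours concerns ex-ante utilities and assumes that the shares of the types are known. We do not revisit the separate impossibility result for unknown shares~\cite[Section~4]{ST}. Nor have we optimized $\varepsilon$, and its best dependence on $B$ and $T$ remains to be determined.

\begin{thebibliography}{99}
\bibitem{AB} D.~Austen-Smith and J.~S. Banks. Information aggregation, rationality, and the Condorcet jury theorem. \emph{American Political Science Review}, 90(1):34--45, 1996.
\bibitem{Con} Marquis de Condorcet. \emph{Essai sur l'application de l'analyse \`a la probabilit\'e des d\'ecisions rendues \`a la pluralit\'e des voix}. Paris, 1785.
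\bibitem{DTW} X.~Deng, B.~Tao, and Y.~Wang. Aggregation of antagonistic contingent preferences: When is it possible? arXiv:2410.08127, 2024.
\bibitem{FP} T.~Feddersen and W.~Pesendorfer. Voting behavior and information aggregation in elections with private information. \emph{Econometrica}, 65(5):1029--1058, 1997.
\bibitem{HSTX23} Q.~Han, G.~Schoenebeck, B.~Tao, and L.~Xia. The wisdom of strategic voting. In \emph{Proceedings of the 24th ACM Conference on Economics and Computation}, 2023. arXiv:2305.11021.
\bibitem{HSTX25a} Q.~Han, G.~Schoenebeck, B.~Tao, and L.~Xia. The art of two-round voting. arXiv:2505.10377, 2025.
\bibitem{HSTX25b} Q.~Han, G.~Schoenebeck, B.~Tao, and L.~Xia. Aggregating information and preferences with bounded-size deviations. arXiv:2505.10388, 2025.
\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.
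\bibitem{NP} J.~Neyman and E.~S. Pearson. On the problem of the most efficient tests of statistical hypotheses. \emph{Philosophical Transactions of the Royal Society A}, 231:289--337, 1933.
\bibitem{PSM} D.~Prelec, H.~S. Seung, and J.~McCoy. A solution to the single-question crowd wisdom problem. \emph{Nature}, 541:532--535, 2017.
\bibitem{ST} G.~Schoenebeck and B.~Tao. Wisdom of the crowd voting: Truthful aggregation of voter information and preferences. In \emph{Advances in Neural Information Processing Systems 34}, 2021. Numbering follows the full version, arXiv:2108.03749.
\end{thebibliography}

\appendix
\section{Comparison with Schoenebeck and Tao's Proof}\label{app:compare}
After the accuracy theorem, the proof in~\cite[Section~3.5]{ST} handles the case $\alpha_F,\alpha_U<1/2$ in five steps. The numbers in parentheses refer to that paper.
\begin{enumerate}
\item It splits on whether the error rate of $\Sigma'$ is below $(2B+2)\exp(-2c^2\alpha_CT)$.
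\item Below this cutoff, it bounds the gain separately for each of the three types (Claim~3.8).
\item Above the cutoff, it shows in three cases that contingent agents lose (Claim~3.9).
\item It proves the No Win-win Lemma in two cases, and deduces that friendly and unfriendly agents cannot deviate together (Lemma~3.6 and Corollary~3.7).
\item It shows that a coalition of one predetermined type cannot move the outcome its way (Claim~3.10, replaced by Claim~3.11 for the alternative mechanism).
\end{enumerate}
In our proof, the identity~\eqref{eq:identity} replaces the first four steps. To bound $z$ from above, any one member of $D$ outside $F$ suffices, and it does not matter whether she is contingent or unfriendly. So there is no cutoff to choose, and the composition of $D$ never has to be determined. The fifth step needs no argument of its own, because the lemma that proves accuracy already covers it.

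Several ideas are retained from~\cite{ST}. Our Case~1 is theirs. Our Lemma~\ref{lem:maj} is a one-sided form of the argument for their Theorem~3.2 and Claim~3.11. The inequality $d_t(L)\le d_t(H)$ also drives their No Win-win Lemma, whose limiting version (their Lemma~3.5) in effect examines the sign of $z$ for a pair of opposed predetermined agents. The new step is to bound the size of $z$, and then all the gains, by one inequality that holds for every agent.

\section{Extension to Non-binary Worlds and Signals}\label{app:nonbinary}
\subsection{Non-binary Worlds}
Following~\cite[Appendix~B]{ST}, let the worlds be $1,\dots,N$. Assume that $P_{hn}$ is increasing in $n$, that each $d_t(n)$ is nondecreasing in $n$, and that $1\le|d_t(n)|\le B$. Let $L$ and $H=L+1$ be worlds such that the majority wish is $\rej$ for $n\le L$ and $\acc$ for $n\ge H$. Define $F$, $U$ and $C$ from $d_t(L)$ and $d_t(H)$ as before. Then $\alpha_F,\alpha_U<1/2$ by the choice of $L$ and $H$.

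Mechanism~3 of~\cite{ST} is Mechanism~\ref{mech} without Step~3, with a threshold submitted in place of a prediction. A truthful contingent agent chooses her threshold strictly between $\alpha_F+\alpha_CP_{hL}$ and $\alpha_F+\alpha_CP_{hH}$. Let $\gamma$ now be any nonnegative margin such that all these thresholds lie in the interval $[q_-,q_+]$ of~\eqref{eq:q}, and again set $\eta=\exp(-2\gamma^2\alpha_CT)$. This is exponentially small when $\gamma$ stays bounded away from zero as $T$ grows.

\begin{theorem}
Under this mechanism, $\Sigma^*$ yields the majority wish with probability at least $1-\eta$ in every world, and it is a $2B(B+1)\eta$-strong Bayes Nash equilibrium.
\end{theorem}
\begin{proof}
Since $P_{hn}$ is increasing, the proof of Lemma~\ref{lem:maj} gives $\lambda_n(\Sigma)\le\eta$ for all $n\le L$ in part~(i), and $\lambda_n(\Sigma)\ge1-\eta$ for all $n\ge H$ in part~(ii). This proves the first assertion.

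For a voluntary deviation $(D,\Sigma')$, define $g_t$ and $x_n$ as before, and let $z=\sum_nx_n$. Then $-x_n\le P_n\eta$ for $n\le L$, and $x_n\le P_n\eta$ for $n\ge H$. For $k\in\{L,H\}$, the difference $d_t(n)-d_t(k)$ lies in $[-2B,0]$ when $n\le L$, and in $[0,2B]$ when $n\ge H$. Hence
\[
g_t-d_t(k)\,z=\sum_n\bigl(d_t(n)-d_t(k)\bigr)x_n\le\sum_n2BP_n\eta=2B\eta ,
\]
which is Lemma~\ref{lem:gain}. If $D\subseteq F$, then $x_n\le P_n\eta$ for every $n$, so $z\le\eta$. Likewise, $D\subseteq U$ gives $z\ge-\eta$. The rest of Case~2 in the proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

\subsection{Non-binary Signals}
For a larger signal set, Schoenebeck and Tao fix a cutoff and treat the signals above it as $h$ and the rest as $\ell$. Their assumptions make the resulting $P_{hn}$ increasing in $n$, so the preceding theorem applies as it stands. With two worlds and submitted predictions, \eqref{eq:post} holds for each original signal $m$ of positive probability, so $P_{hL}\le T_{hm}\le P_{hH}$. Taking $\gamma=\min_m\min\{T_{hm}-P_{hL},\,P_{hH}-T_{hm}\}$ places every truthful contingent prediction in $[q_-,q_+]$. Theorems~\ref{thm:acc} and~\ref{thm:main} then follow with the same proofs.

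\end{document}
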